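\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand*{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\RP}{\mathbb{RP}}
\newcommand*{\Sph}{\mathbb{S}}

\title{A short proof of the topological version of Pach's overlap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Hubard showed that, for continuous maps into a $d$-manifold, the subsets in Pach's overlap theorem may be no larger than $C(\log n)^{1/(d-1)}$, and that this order is correct for every surface except the sphere. Their lower bound rests on Gromov's overlap theorem and on Nikiforov's theorem about graphs with many triangles. We give a short proof that needs neither. It consists of two uses of the pigeonhole principle and the computation of one winding number.
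\end{abstract}

\section*{Introduction}
\paragraph{Pach's overlap theorem.}
Take $d+1$ sets of $n$ points in $\R^d$. Pach \cite{pach} proved that one can keep $c_dn$ points of each set so that all simplices with one remaining vertex from each set share a point.

\paragraph{Topological version.}
To allow curved simplices, fix disjoint $n$-element sets $V_1,\dotsc,V_{d+1}$, and let
\[X\eqdef V_1\ast\dotsb\ast V_{d+1}\]
be the complex whose faces have at most one vertex in each $V_i$.

\begin{definition}
Let $M$ be a $d$-manifold and let $\phi\colon X\to M$ be continuous. Sets $P_i\subset V_i$ form a \emph{Pach family} if the images of all $d$-faces of $P_1\ast\dotsb\ast P_{d+1}$ have a common point. We write $f_M(n)$ for the largest $t$ such that every $\phi$ has a Pach family of $t$-element sets.
\end{definition}

Our manifolds are connected, second countable and without boundary, and our logarithms are natural. B\'ar\'any, Meshulam, Nevo and Tancer \cite{bmnt} placed $f_{\R^d}(n)$ between constant multiples of $(\log n)^{1/d}$ and $n^{1/d}$. The main theorem of Bukh and Hubard \cite{bh} is the following, with $10^{-14}$ in place of $10^{-6}$.

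\begin{theorem}\label{thm:main}
If $M$ is a manifold of dimension $d\geq 2$ and $n$ is sufficiently large, then
\[f_M(n)\leq 30(\log n)^{1/(d-1)}.\]
If $M$ is a surface other than $\Sph^2$, then for all $n$
\[f_M(n)\geq 10^{-6}\log n.\]
\end{theorem}

The sphere must be excluded: by a separate result of \cite{bh}, $f_{\Sph^2}(n)$ has order $(\log n)^{1/2}$.

The lower bound is the harder half. In \cite{bh}, the map is first made piecewise linear and generic. Gromov's overlap theorem \cite{gromov}, in a form with intersection numbers \cite{dkw} and combined with a cofilling inequality for $X$, then gives a heavily covered point. Finally, Nikiforov's theorem \cite{nikiforov} extracts the Pach family. Both of these theorems have been reproved, the first in \cite{karasev,yehudayoff} and the second in \cite{flw,fwz,mubayi}, but we know of no earlier proof of Theorem~\ref{thm:main} that avoids either.

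We do not look for a heavily covered point. The idea is easiest to see when $\phi$ maps into a disc $D$ in the plane. Triangulate $D$ finely, and label its vertices by vertices of $X$ so as to get a simplicial map $s\colon D\to X$. Adding up winding numbers of $\phi(s(z))-z$ locates a small triangle that contains a fixed point of $\phi\circ s$. By the pigeonhole principle, we can offer each vertex $c\log n$ labels so that this computation, modulo~$2$, does not depend on which labels are used. The labels offered at the corners of the small triangle are then a Pach family.

The parity count is the one behind Sperner's lemma. Ramsey-type arguments have been paired with topological obstructions before, in work on Helly numbers \cite{matousek,gpptw}, and Holmsen and Hubard \cite{hh} derive overlap theorems of Helly type from the Hex lemma. From \cite{bh} we take the passage to the universal cover, including the use of antipodal pairs for $\RP^2$. The construction for the upper bound is also theirs. We only write it as a formula and replace their use of the Loomis--Whitney inequality by independence.

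We prove the upper bound first, then the lower bound, and close with a few remarks.

\section*{The case $d\geq 2$: proof of the upper bound}
\paragraph{Random signs.}
Put $m\eqdef\lceil 25(\log n)^{1/(d-1)}\rceil$. Given signs $\chi(\tau)=\pm1$ on the $(d-1)$-faces $\tau$ of $X$, call a $d$-face \emph{positive} or \emph{negative} if all its $d+1$ facets have that sign.

\begin{lemma}\label{lem:signs}
For large $n$, the signs can be chosen so that $P_1\ast\dotsb\ast P_{d+1}$ has both a positive and a negative $d$-face for all $m$-element sets $P_i\subset V_i$.
\end{lemma}
\begin{proof}
Choose the signs uniformly and independently. Fix the sets $P_i$, and number each by the residues modulo $m$. Among the $m^d$ faces of dimension $d$ whose numbers sum to zero, no two share a facet. Hence they are positive independently, each with probability $2^{-d-1}$, and likewise for negative. So the conclusion fails with probability at most
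\[2n^{(d+1)m}\exp(-2^{-d-1}m^d)\leq 2n^{-m/8}<1,\]
because $2^{-d-1}25^{d-1}\geq d+1+\frac18$ for $d\geq2$.
\end{proof}

\paragraph{Construction.}
Since $M$ contains a copy of $\R^d$, it is enough to build a map into $\R^d$. Let $g\colon X\to\R^{d-1}$ send the vertices to generic points and be affine on each face. Then the $g$-images of $d$ pairwise disjoint $(d-2)$-faces never have a common point, as they lie in $d$ generic hyperplanes of $\R^{d-1}$. With signs from Lemma~\ref{lem:signs}, and with $x_v$ denoting the barycentric coordinates of $x\in X$, set
\[\phi(x)\eqdef\Bigl(g(x),\ \sum_{\dim\tau=d-1}\chi(\tau)\prod_{v\in\tau}x_v\Bigr).\]
On a $d$-face, only its own facets contribute to the sum. So on a negative $d$-face the sum is negative, except on the $(d-2)$-faces, where it is zero.

Suppose that some Pach family has sets of size $m+d-1$ and common point $(q,a)\in\R^{d-1}\times\R$. By symmetry assume $a\geq0$. Applying Lemma~\ref{lem:signs} $d$ times, we find $d$ pairwise disjoint negative $d$-faces in the family. Each has a $(d-2)$-face whose $g$-image contains $q$, contrary to the choice of $g$. Hence $f_M(n)\leq m+d-2\leq30(\log n)^{1/(d-1)}$ for large $n$.\qed

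\section*{The case $d=2$: proof of the lower bound}
From now on $X=V_1\ast V_2\ast V_3$, $n\geq2$ and $t\eqdef\lceil10^{-6}\log n\rceil$. All surfaces other than the sphere are handled by one statement.

\begin{theorem}\label{thm:line}
For every continuous $\psi\colon X\to\R^3$ there are $t$-element sets $P_i\subset V_i$ and a line through the origin that meets $\psi(\sigma)$ for every triangle $\sigma$ of $P_1\ast P_2\ast P_3$.
\end{theorem}

To deduce the lower bound, let $\phi\colon X\to M$ be continuous. The complex $X$ is simply connected, being a union of cones over the connected graph $V_1\ast V_2$. So $\phi$ lifts to a map $\widetilde\phi$ into the universal cover of $M$. If $M=\RP^2$, take $\psi=\widetilde\phi\colon X\to\Sph^2\subset\R^3$. The line is then a point of $M$ lying in each $\phi(\sigma)$. For every other $M\neq\Sph^2$, it is classical that the universal cover is homeomorphic to $\R^2$ (see \cite[Chapter~I]{as}). Take $\psi=(\widetilde\phi,1)$. The line meets the plane $\R^2\times\{1\}$ in a single point, whose projection to $M$ lies in each $\phi(\sigma)$.

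\paragraph{Combinatorial intermezzo.}
The next lemma is proved by running the usual argument for the bipartite Ramsey theorem on all edges of a graph at once. For related statements on colorings of blow-ups, see \cite{souza,flw}. What matters here is that the size of the graph plays no role.

\begin{lemma}\label{lem:ramsey}
Consider a finite loopless multigraph with degrees at most $10$. Suppose each vertex $u$ carries an $n$-element set $W_u$, and each edge $e=uv$ carries a coloring $c_e$ of $W_u\times W_v$ in three colors. Then there are $t$-element sets $P_u\subset W_u$ such that $c_e$ is constant on $P_u\times P_v$ for every edge $e=uv$.
\end{lemma}
\begin{proof}
Put $k\eqdef3^{10}(t-1)$. Then $k\,3^{10(k+1)}\leq3^{11k}\leq \exp(10^6(t-1))<n$.

Order the vertices, and choose $(k+1)$-element sets $A_v\subset W_v$ one after another, as follows. Classify the elements $y\in W_v$ by the list of colors $c_e(x,y)$, where $e=uv$ runs over the edges from earlier vertices and $x$ runs over $A_u$. There are at most $3^{10(k+1)}$ classes, so we can choose $A_v$ within one class.

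Now, for each edge $e=uv$ with $u$ earlier than $v$, the color $c_e(x,y)$ on $A_u\times A_v$ depends only on $x$. The edges from $u$ to later vertices thus split $A_u$ into at most $3^{10}$ classes. One of them has at least $t$ elements, and we choose $P_u$ within it.
\end{proof}

\paragraph{A disc of lines.}
We turn to the proof of Theorem~\ref{thm:line}. Identify $\R^3$ with $\CC\times\R$, and let $D\subset\CC$ be the closed unit disc. For $z\in D$, define a real-linear map $L_z\colon\R^3\to\CC$ by
\[L_z(w,h)\eqdef w+hz-\bar wz^2.\]
(Up to a factor $i$, this is the familiar formula for an infinitesimal rotation of the Riemann sphere.) On the boundary circle,
\begin{equation}\label{eq:boundary}
L_z(w,h)/z=h+2i\operatorname{Im}(w\bar z)\qquad\text{for }\abs z=1.
\end{equation}
Each $L_z$ is onto. For $\abs z=1$ this follows from \eqref{eq:boundary}, and for $\abs z<1$ the map $w\mapsto w-\bar wz^2$ is injective and hence already onto. So $\ker L_z$ is a line through the origin.

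For a triangle $\sigma$ of $X$, let $Z_\sigma$ be the compact set of those $z\in D$ for which $\ker L_z$ meets $\psi(\sigma)$. Every $z\in D$ has a neighborhood that meets only those $Z_\sigma$ that contain $z$. Let $\varepsilon$ be a Lebesgue number of this cover of $D$. It now suffices to find $t$-element sets $P_i\subset V_i$ and a set of diameter less than $\varepsilon$ that meets $Z_\sigma$ for every triangle $\sigma$ of $P_1\ast P_2\ast P_3$.

\paragraph{Labels and colors.}
Give each integer point of the square $[-N,N]^2$ a \emph{type}, equal to one plus the number of its odd coordinates. Cut each unit square along the diagonal that joins types $1$ and $3$. Every triangle then has one vertex of each type.

\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw (-2,-2) grid (2,2);
\draw (-2,-2)--(2,2) (-2,2)--(2,-2) (0,2)--(2,0)--(0,-2)--(-2,0)--cycle;
\foreach \a in {-2,...,2} \foreach \b in {-2,...,2} {
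  \pgfmathtruncatemacro{\ty}{1+mod(abs(\a),2)+mod(abs(\b),2)}
  \node[draw,circle,fill=white,inner sep=1pt] at (\a,\b) {\scriptsize\ty};
}
\node at (0,-2.7) {\scriptsize The triangulation and the types for $N=2$};
\end{tikzpicture}
\end{center}

Radial rescaling turns this into a triangulation $T$ of $D$. Take $N$ so large that all triangles of $T$ have diameter less than $\varepsilon$. The map $z\mapsto-z$ is a type-preserving simplicial automorphism of $T$. Interior vertices have degree at most $8$, and boundary vertices at most $5$.

For a vertex $u$ of type $i$, put $W_u\eqdef V_i$. A \emph{labeling} of a subcomplex $K\subset T$ is a choice of $s(u)\in W_u$ for each vertex $u$ of $K$. It extends to a simplicial map $s\colon K\to X$, and so gives a continuous function
\[F_s\colon K\to\CC,\qquad F_s(z)\eqdef L_z\bigl(\psi(s(z))\bigr).\]

For each vertex $u$ and each $x\in W_u$, fix a square root $r(u,x)$ of $L_u(\psi(x))$. Given an edge $e=uv$ and $(x,y)\in W_u\times W_v$, label $e$ by $s(u)=x$ and $s(v)=y$. If $F_s$ has a zero on $e$, set $c_e(x,y)\eqdef0$. Otherwise $F_s$ has a unique continuous square root on $e$ that equals $r(u,x)$ at $u$. Its value at $v$ is $\pm r(v,y)$, and we let $c_e(x,y)=\pm1$ be this sign. The direction of $e$ does not affect the result.

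Suppose a cycle $C$ of $T$ is labeled so that $F_s$ has no zero on $C$. Following the square root once around $C$ shows that
\begin{equation}\label{eq:wind}
\prod_{uv\in C}c_{uv}\bigl(s(u),s(v)\bigr)=(-1)^{\omega},
\end{equation}
where $\omega$ is the winding number of $F_s|_C$ about $0$.

\paragraph{The parity count.}
In the graph of $T$, identify each boundary vertex $u$ with $-u$, keeping all edges with their colorings. The degrees are at most $10$, and there are no loops because adjacent vertices differ in type. Lemma~\ref{lem:ramsey} gives $t$-element sets $P_u\subset W_u$, with $P_u=P_{-u}$ on the boundary, on which each $c_e$ takes a single value $c(e)\in\{0,1,-1\}$.

We claim that for some triangle of $T$ the product of the three values $c(e)$ is not $1$. Suppose otherwise. Then every $c(e)$ is $\pm1$. Multiplying over all triangles counts each interior edge twice, so the product of $c(e)$ over the edges of $\partial D$ is $1$. Label $\partial D$ so that $s(u)=s(-u)\in P_u$. Then $s(z)=s(-z)$ for all $z\in\partial D$, and $F_s$ has no zero on $\partial D$. By \eqref{eq:boundary}, the function $G(z)\eqdef F_s(z)/z$ satisfies $G(-z)=\overline{G(z)}$, so the changes in its argument along the two halves of the circle cancel. Hence $F_s=zG$ has winding number $1$. This contradicts \eqref{eq:wind} and proves the claim.

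Let $\tau=u_1u_2u_3$ be a triangle as in the claim, with $u_i$ of type $i$, and put $P_i\eqdef P_{u_i}$. Any triangle $\sigma=x_1x_2x_3$ with $x_i\in P_i$ gives a labeling $s(u_i)=x_i$ of $\tau$. If $F_s$ had no zero on $\tau$, its winding number along $\partial\tau$ would be $0$, and by \eqref{eq:wind} the product for $\tau$ would be $1$. So $F_s$ has a zero on $\tau$, and this zero lies in $Z_\sigma$. Thus $\tau$ meets $Z_\sigma$ for every triangle $\sigma$ of $P_1\ast P_2\ast P_3$. As $\tau$ has diameter less than $\varepsilon$, Theorems~\ref{thm:line} and~\ref{thm:main} follow.\qed

\section*{Remarks and open problems}
\begin{enumerate}
\item The quadratic $L_z$ and the identification of boundary vertices are needed only for $\RP^2$. For the other surfaces, scale $\widetilde\phi(X)$ into the interior of $D$ and take $F_s(z)=\widetilde\phi(s(z))-z$. Its winding number along $\partial D$ is $1$ for every labeling.

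\item Bukh and Hubard conjecture that the upper bound in Theorem~\ref{thm:main} has the right order for every manifold that is not a sphere. They explain how a hypergraph version of Nikiforov's theorem would give this for piecewise linear manifolds that are non-compact or not simply connected. A recent preprint of Mubayi \cite{mubayi} proves such a version. Closed simply connected manifolds, such as $\Sph^2\times\Sph^2$, lie outside the scope of that argument and of ours.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{as} L.~V. Ahlfors and L.~Sario. \emph{Riemann Surfaces}. Princeton University Press, 1960.

\bibitem{bmnt} I.~B\'ar\'any, R.~Meshulam, E.~Nevo, and M.~Tancer. Pach's selection theorem does not admit a topological extension. \emph{Discrete Comput. Geom.}, 60:420--429, 2018.

\bibitem{bh} B.~Bukh and A.~Hubard. On a topological version of Pach's overlap theorem. \emph{Bull. Lond. Math. Soc.}, 52, 2020. arXiv:1708.04350.

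\bibitem{dkw} D.~Dotterrer, T.~Kaufman, and U.~Wagner. On expansion and topological overlap. arXiv:1506.04558.

\bibitem{flw} J.~Fox, S.~Luo, and Y.~Wigderson. Extremal and Ramsey results on graph blowups. arXiv:1912.08328.

\bibitem{fwz} J.~Fox, Y.~Wigderson, and Y.~Zhou. Finding blowups one vertex at a time. arXiv:2605.23301.

\bibitem{gpptw} X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner. Bounding Helly numbers via Betti numbers. In \emph{A Journey Through Discrete Mathematics}. Springer, 2017.

\bibitem{gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.

\bibitem{hh} A.~F. Holmsen and A.~Hubard. Overlap-Helly theorems. arXiv:2609.10023.

\bibitem{karasev} R.~Karasev. A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem. \emph{Discrete Comput. Geom.}, 47:492--495, 2012.

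\bibitem{matousek} J.~Matou\v{s}ek. A Helly-type theorem for unions of convex sets. \emph{Discrete Comput. Geom.}, 18:1--12, 1997.

\bibitem{mubayi} D.~Mubayi. Large blow-ups of uniform hypergraphs. arXiv:2611.33108.

\bibitem{nikiforov} V.~Nikiforov. Graphs with many $r$-cliques have large complete $r$-partite subgraphs. \emph{Bull. Lond. Math. Soc.}, 40:23--25, 2008.

\bibitem{pach} J.~Pach. A Tverberg-type result on multicolored simplices. \emph{Comput. Geom.}, 10:71--76, 1998.

\bibitem{souza} V.~Souza. Blowup Ramsey numbers. arXiv:1910.13912.

\bibitem{yehudayoff} A.~Yehudayoff. An elementary exposition to topological overlap in the plane. arXiv:1508.00777.
\end{thebibliography}

\end{document}
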